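\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rHH}{\overline{\mathrm{HH}}}
\newcommand{\syf}{\mathcal{S}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\egd}{\operatorname{egd}}
\newcommand{\HRW}{H^{\mathrm{RW}}}

\title{A quantum categorification of the Alexander polynomial of links}
\author{Claude}
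\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the $\gll_0$-homology of Robert and Wagner from knots to links, over any field, together with its spectral sequence from reduced triply graded homology. The extension uses one parameter for each component, and we show that the original construction, which has no parameters, fails to be a link invariant from three components on. We also prove two conjectures of Robert and Wagner, on the dimension of their state spaces and on colored knots.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Context}
The Alexander polynomial $\Delta$ is the specialization at $a=1$ of the HOMFLY--PT polynomial, which is categorified by the triply graded homology of Khovanov--Rozansky \cite{KR,Kh}. Dunfield--Gukov--Rasmussen \cite{DGR} predicted that this specialization lifts to homology.

Robert and Wagner \cite{RW} obtained such a lift for knots, over $\QQ$. From a braid closure $\beta$ with a base point they build a cube of finite dimensional state spaces $\syf_0(\Gamma)$, whose homology we denote by $\HRW(\beta)$. When $\beta$ represents a knot, they prove that $\HRW(\beta)$ is an invariant, that it categorifies $\Delta$, and that it is the limit of a spectral sequence starting at reduced triply graded homology. Beliakova--Putyra--Robert--Wagner \cite{BPRW} defined this knot homology over any field and related it to knot Floer homology by a second spectral sequence. The spectral sequence from triply graded homology is stated there for knots and in characteristic zero.

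For links, Robert and Wagner expected an invariant which does not depend on the marked component \cite[\S6.4]{RW}. The question is left open in \cite{BPRW0}. They also conjectured a formula for the dimension of $\syf_0(\Gamma)$, proved it for base points near the boundary of the annulus \cite[\S3.4]{RW}, and conjectured that their theory extends to colored knots \cite[\S6.3]{RW}. Section numbers for \cite{RW} refer to its first arXiv version.

\subsection*{Main result}
We remove the restrictions to knots and to characteristic zero, as well as the base point.

\begin{theo}[Theorem~\ref{thm:main} and Corollary~\ref{cor:min}]\label{A}
Over any field, there is a finite dimensional bigraded homology $H_{\gll_0}(L)$ of oriented links whose graded Euler characteristic is $\Delta_L$. It is the limit of a spectral sequence starting at the reduced triply graded homology of $L$, with scalars extended to a field of rational functions. Every page is a link invariant.

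Over $\QQ$, the dimension of $H_{\gll_0}(L)$ in each bidegree is the minimum of that of $\HRW(\beta)$ over the diagrams $\beta$ of $L$ marked on any given component. One diagram attains all these minima.
\end{theo}

One would like to drop the word ``minimum''. We determine for which numbers of components this is possible.

\begin{theo}[Corollary~\ref{cor:min} and Theorem~\ref{thm:counter}]\label{B}
For links with at most two components, $\HRW(\beta)$ depends only on the link. For every $c\geq3$ there is a link with $c$ components for which $\HRW(\beta)$ depends on the marked component, and also on the diagram when the marked component is fixed.
\end{theo}

The method settles the two conjectures as well.

\begin{theo}[Corollary~\ref{cor:egd} and Theorem~\ref{thm:color}]\label{C}
The space $\syf_0(\Gamma)$ has the graded dimension conjectured in \cite{RW}, for every marked vinyl graph $\Gamma$. For every color $\ell$, the colored construction proposed in \cite{RW} is a knot invariant categorifying $\Delta_K(q^\ell)$.
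\end{theo}

Integral and equivariant versions are not treated here, and we make no claim about link Floer homology.

\subsection*{Details of the construction}
A constant vector field acts by contraction on the Hochschild homology of a Soergel bimodule. We add this contraction to the differential of the Rouquier complex, and view the coordinates of the vector field as \emph{weights} on the strands. The differential $d_0$ of \cite[\S5]{RW}, a relative of Cautis' differentials \cite{Cautis}, is one such contraction.

Weights slide through crossings, so only the total weight of each component matters. The construction of \cite{RW} gives an unmarked component a weight equal to its number of strands. This number changes under stabilization, and the homology can detect the change. Our invariant uses indeterminate weights instead.

The sliding argument is modeled on Jaeger's \cite{Jaeger} for Roberts' totally twisted Khovanov homology \cite{Roberts}. The Koszul models and the freeness of Hochschild homology follow Rasmussen \cite{Ras} and Wu \cite{Wu}, and the self-duality of Koszul homology goes back to Herzog \cite{Herzog}. A multiplicative twisting of Hochschild homology is used in \cite{BPRW}.

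\begin{itemize}
\item Section~\ref{s1} introduces weighted words and their moves.
\item Section~\ref{s2} constructs the state spaces and compares them with $\syf_0$.
\item Section~\ref{s3} defines the link homology and proves Theorem~\ref{A}.
\item Section~\ref{s4} deals with colors.
\item Section~\ref{s5} contains the example needed for Theorem~\ref{B}.
\end{itemize}

\section{Weighted braid closures}\label{s1}

\subsection{Soergel bimodules}
Let $\kk$ be a field and $R=\kk[x_1,\dots,x_n]$, with $\deg x_i=2$. The letter $q$ denotes the grading shift, $[m]$ the quantum integer, and $e_k$ the elementary symmetric polynomial. On a bimodule, $x_i$ and $x_i'$ denote the left and right actions. Juxtaposition means $\otimes_R$. Set $B_i=q^{-1}R\otimes_{R^{s_i}}R$. A \emph{Soergel bimodule} is a summand of a finite sum of shifted products of the $B_i$. The Rouquier complexes are
\[
T_i=\bigl(B_i\xrightarrow{\,1\mapsto1\,}q^{-1}R\bigr),\qquad
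T_i^{-1}=\bigl(qR\xrightarrow{\,1\mapsto x_i-x_{i+1}'\,}B_i\bigr),
\]
with $B_i$ in degree $0$. Their product along a braid word $\beta$ is $T_\beta$. The following facts are standard and hold over any field \cite{Rou,Krasner,Ras}.
\begin{itemize}
\item[(S1)] Up to homotopy, $T_\beta$ depends only on the braid, and the variables at the two ends of a strand act in the same way.
\item[(S2)] $B_iB_i\cong[2]B_i$, $B_iB_k\cong B_kB_i$ for $|i-k|>1$, and $B_iB_{i+1}B_i\oplus B_{i+1}\cong B_{i+1}B_iB_{i+1}\oplus B_i$.
\item[(S3)] $T_i^2\simeq(qB_i\to q^{-1}B_i\to q^{-2}R)$, the first map being $x_{i+1}-x'_{i+1}$. Up to $q$-shifts, $T_i^{-m}\simeq(R\to B_i\to\dots\to B_i)$ in degrees $-m,\dots,0$. For $m\geq2$ its last map is $x_i-x'_i$ if $m$ is even, and $x_i-x'_{i+1}$ if $m$ is odd.
\end{itemize}

Over $\QQ$ we also use thick edges. Let $\Gamma$ be a braid-like MOY graph all of whose boundary edges have label $1$. Its bimodule $B(\Gamma)$ is a shift of a commutative algebra. This algebra is generated by the symmetric polynomials in $\ell$ variables on each edge of label $\ell$, the alphabet of the big edge at each vertex being the union of the other two. It is a Soergel bimodule \cite{Wil}. Merging $\ell$ adjacent strands and splitting them again gives the \emph{box} $E_\ell$, and $E_2=B_1$. We use the following form of the fork moves, see \cite[\S2]{HRW} and \cite{MSV}.
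\begin{itemize}
\item[(S4)] $E_\ell E_\ell\cong[\ell]!\,E_\ell$, and $T_i^{\pm1}E_\ell\simeq q^{\pm1}E_\ell\simeq E_\ell T_i^{\pm1}$ for $i<\ell$. A box on a bundle of parallel strands passes over or under another strand, up to homotopy.
\item[(S5)] Take the Rickard complex of a colored braid and split all its boundary edges into edges of label $1$. Up to an overall shift, the result is homotopy equivalent to the Rouquier complex of the cabled braid, multiplied by one box on each bundle.
\end{itemize}

\subsection{Weighted words}
\begin{dfn}
A \emph{weighted word} is a cyclic expression
$W=M_1\wt{v_1}M_2\wt{v_2}\cdots M_m\wt{v_m}$.
The \emph{slots} $M_r$ are bounded complexes of Soergel bimodules. The \emph{cuts} between them carry vectors $v_r\in\kk^n$, and we require $\sum_{r,i}v_{r,i}=0$. Set
\[
K(W)=M_1\otimes_\kk\dots\otimes_\kk M_m\otimes\Lambda(\xi_{r,i}).
\]
With the Koszul sign rule, this space has three anticommuting differentials:
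\begin{itemize}
\item the differential $d$ of the slots;
\item the contraction $\partial$ sending $\xi_{r,i}$ to $(x'_i\text{ on }M_r)-(x_i\text{ on }M_{r+1})$;
\item the contraction $\theta$ sending $\xi_{r,i}$ to $v_{r,i}$.
\end{itemize}
We put $\HH(W)=H(K(W),\partial)$ and $C(W)=(q^{n-1}\HH(W),\,d+\theta)$.
\end{dfn}

Soergel bimodules are free on each side, so $\HH(W)$ is the termwise Hochschild homology of $M_1\cdots M_m$. Let $p$ be the homological degree in the slots, $j$ the exterior degree, and $t=p-j$. The $\xi_{r,i}$ are given $q$-degree $0$. Then $d+\theta$ has $(t,q)$-degree $(1,0)$.

The finite filtration of $C(W)$ by $j$ yields a spectral sequence with $E^1=H(\HH(W),d)$. Its differential $d^r$ has $(p,j)$-degree $(1-r,-r)$, and $d^1=\theta$. We write $W\sim W'$ if $C(W)$ and $C(W')$ are connected by filtered chain maps which induce isomorphisms on $E^1$. This is the case if we rotate a word, multiply two slots across a cut of weight zero, or replace a slot by a homotopy equivalent one.

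\subsection{Reduction}\label{sec:red}
Suppose that the slots are built from the $T_i^{\pm1}$ and the $B(\Gamma)$, or are Rickard complexes. Their terms are algebras on which one can translate all variables simultaneously, and their differentials commute with translation. The tensor product of the slots is then obtained from its translation invariant part by adjoining one variable $x$, chosen at any cut. Moreover $\xi=\sum\xi_{r,i}$ is killed by $\partial$ and $\theta$. Taking it as one of the exterior generators gives
\begin{equation}\label{eq:red}
C(W)=\overline C(W)\otimes\kk[x]\otimes\Lambda(\xi),\qquad \overline C(W)\cong C(W)/(x,\xi).
\end{equation}
We write $\rHH$ and $\overline R\cong R/(x)$ accordingly. For $W=T_\beta\wt{v}$, the first page of $\overline C(W)$ is the reduced triply graded homology of the closure of $\beta$.

These complexes are finite dimensional in each $q$-degree, and their $q$-degrees are bounded below. The factor $\kk[x]\otimes\Lambda(\xi)$ can therefore be canceled from Poincar\'e series. So if $W\sim W'$ and both words satisfy \eqref{eq:red}, all pages of $\overline C(W)$ and $\overline C(W')$ are isomorphic.

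\subsection{Moving the weights}
\begin{lem}\label{lem:slide}
Let $w\in\kk^n$. Inside any weighted word:
\begin{enumerate}
\item $\wt{u+w}M\wt{u'}\sim\wt{u}M\wt{u'+w}$ if $M=R$, or if $M$ is a $B_i$ or a box and $w$ is constant on the strands that $M$ merges;
\item $\wt{u+w}T_i^{\pm1}\wt{u'}\sim\wt{u}T_i^{\pm1}\wt{u'+s_iw}$.
\end{enumerate}
Both equivalences commute with multiplication by the variables at the cuts.
\end{lem}

\begin{proof}
Let $D=\sum_k(w_k\,\partial/\partial x_k+w_k'\,\partial/\partial x'_k)$, where $w'=w$ in (1) and $w'=s_iw$ in (2). Write $\theta_w^{\mathrm l}$ and $\theta_{w'}^{\mathrm r}$ for the contractions at the left and right cuts.

In (1), $D$ acts on the factor $M$ of $K(W)$, and $[D,\partial]=\theta^{\mathrm r}_{w'}-\theta^{\mathrm l}_w$. The two contractions thus agree on $\HH(W)$.

For (2), put $f_k=x_k-x'_k$ for $k\neq i,i+1$, and
\[
f_i=x_i+x_{i+1}-x_i'-x_{i+1}',\qquad y=x_i-x_i',\qquad z=x_i-x'_{i+1}.
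\]
Then $R$ and $B_i$ are the quotients of $\kk[x,x']$ by the regular sequences $(f,y)$ and $(f,yz)$. Replace them in $K(W)$ by their Koszul resolutions $P_R$ and $P_B$, adding the Koszul differential to $\partial$. This does not change $C(W)$. Let $\zeta_k$ be the generator for $f_k$, and $\zeta$ the one for the last element. The maps of $T_i$ and $T_i^{-1}$ lift to
\[
\mu\colon P_B\to P_R,\quad 1\mapsto1,\ \zeta\mapsto z\zeta,\qquad\quad
\delta\colon P_R\to P_B,\quad 1\mapsto z,\ \zeta\mapsto\zeta,
\]
extended linearly over the $\zeta_k$.

Let $\iota$ be the contraction $\zeta\mapsto1$, and let $\psi$ be $\iota$ on $P_R$ and $z\iota$ on $P_B$. We have $Df_k=Dz=0$ and $Dy=\lambda$, where $\lambda=w_i-w_{i+1}$. Hence $[D,\partial]=\theta^{\mathrm r}_{w'}-\theta^{\mathrm l}_w+\lambda\psi$, and
\[
\theta^{\mathrm l}_w=\theta^{\mathrm r}_{w'}+\lambda\psi\quad\text{on }\HH(W).
\]
Let $h$ be $\iota$, regarded as a map from the second term of $T_i^{\pm1}$ to the first. It lowers both $p$ and $j$ by one, so it is even, and it preserves $t$ and $q$. It commutes with $\partial$, with $\theta$ and with the differentials of the other slots. The formulas for $\mu$ and $\delta$ give $dh-hd=\psi$. Also $h^2=hdh=0$, since these maps contract $\zeta$ twice. Therefore
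\[
(1+\lambda h)(d+\theta)(1-\lambda h)=d+\theta-\lambda\psi,
\]
and $1+\lambda h$ is the required filtered isomorphism.
\end{proof}

\subsection{Stabilization}
\begin{lem}\label{lem:markov}
Let $W$ be a word on $n$ strands. Add a last strand of weight zero, and insert at some cut one slot $T_n$, $T_n^{-1}$ or $B_n$. Call the resulting words $W^+$, $W^-$ and $W^B$. Then $W^-\sim W$, and $W^+\sim W$ up to raising both $p$ and $j$ by one. Up to a shift, $\HH(W^B)\cong\HH(W)\otimes\kk[z]\otimes\Lambda(\tilde\zeta)$, where $x_{n+1}$ acts as $x_n-z$.
\end{lem}

\begin{proof}
Use $P_R$ and $P_B$ in the new slot. The generators $\xi_{r,n+1}$ have weight zero and only serve to identify the variables along the last strand. We eliminate them and set $x_{n+1}=x_{n+1}'$. Now $f_n=y$, and $z=x_n-x_{n+1}$ is a free variable. Replace $\zeta$ by the cycle $\tilde\zeta=\zeta-\zeta_n$ in $P_R$, and by the cycle $\tilde\zeta=\zeta-z\zeta_n$ in $P_B$.

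The remaining generators $\zeta_1,\dots,\zeta_n$ resolve an identity slot on $n$ strands. So both resolutions give $\HH(W)\otimes\kk[z]\otimes\Lambda(\tilde\zeta)$, with $\theta$ acting on the first factor. On the other factors, $\mu$ is $1\mapsto1$, $\tilde\zeta\mapsto z\tilde\zeta$, and $\delta$ is $1\mapsto z$, $\tilde\zeta\mapsto\tilde\zeta$. Both maps are injective with one-dimensional cokernel. The cokernels lie in $(p,j,q)$-degrees $(1,1,-1)$ and $(0,0,-1)$ respectively. The $q$-shift is compensated by the factor $q^{n-1}$ in the definition of $C$.
\end{proof}

\section{State spaces}\label{s2}
In this section $B=B(\Gamma)$ is a product of $B_i$'s or, if $\kk=\QQ$, the bimodule of any braid-like graph with boundary labels $1$. We use a single cut, so that $K(B\wt v)=B\otimes\Lambda(\xi_1,\dots,\xi_n)$. This is a graded commutative algebra, and $\partial$ and $\theta$ are derivations of it.

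\subsection{Non-resonant weights}
\begin{dfn}
A vector is \emph{non-resonant} if its coordinates sum to zero and no non-empty proper subfamily of them does.
\end{dfn}

\begin{lem}\label{lem:free}
The Hochschild homology of a Soergel bimodule is a free $R$-module.
\end{lem}

\begin{proof}
A finitely generated graded $R$-module is free if and only if it is free over $R^{S_n}$, since its depth over the two rings is the same. Symmetric polynomials act in the same way at all cuts. So the property is stable under rotation, as well as under sums and summands.

We treat products of $B_i$'s by induction on $n$ and then on the length. By (S2), a braid move on the word only adds or removes shorter products. By such moves, a non-reduced word acquires two equal adjacent letters, and (S2) shortens it. A reduced word can be brought to a form with at most one letter $B_{n-1}$. If there is none, the last strand contributes a factor $\kk[x_n]\otimes\Lambda(\xi_n)$. If there is one, apply Lemma~\ref{lem:markov}.
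\end{proof}

Choose polynomials $g_{ki}$ with $e_k(x')-e_k(x)=\sum_i g_{ki}\,(x_i'-x_i)$ and $g_{1i}=1$. The left-hand side vanishes in $B$, so $\eta_k=\sum_ig_{ki}\xi_i$ is a $\partial$-cycle. We have $\eta_1=\xi$ and
\begin{equation}\label{eq:eta}
\theta(\eta_k)=\sum_i v_i\,\frac{\partial e_k}{\partial x_i}\quad\text{in }\HH_0(B).
\end{equation}

\begin{prop}\label{prop:conc}
If $v$ is non-resonant, the homology of $\overline C(B\wt v)$ is concentrated in degree $j=0$. It is a finite dimensional space
\[
S_v(\Gamma)=q^{n-1}\,\rHH_0(B)/\theta\,\rHH_1(B),
\]
whose graded dimension does not depend on $v$.
\end{prop}

\begin{proof}
Since $\theta$ is a derivation, the elements \eqref{eq:eta} annihilate the homology of $(\HH(B),\theta)$. Up to sign, they are the coefficients of $\sum_iv_i\prod_{k\neq i}(X-x_k)$. At a common zero, the rational function $\sum_iv_i/(X-x_i)$ vanishes. Thus the $v_i$ sum to zero on each maximal set of indices where the $x_i$ coincide. By non-resonance, all the $x_i$ are equal. So the homology of
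\[
0\to\rHH_{n-1}(B)\xrightarrow{\theta}\dots\xrightarrow{\theta}\rHH_0(B)\to0
\]
has finite length over $\overline R$. By Lemma~\ref{lem:free} the terms are free over $\overline R$, so they have depth $n-1$ unless they vanish.

The acyclicity lemma of Peskine--Szpiro \cite{PS} states that a finite complex $F_\bullet$ of finitely generated modules, with $\operatorname{depth}F_j\geq j$ and with homology of finite length, is exact in positive degrees. It applies here. The graded dimension of $S_v(\Gamma)$ is then the Euler characteristic of $q^{n-1}\rHH(B)$, which does not involve $v$.
\end{proof}

\subsection{Comparison with the foam evaluation}
Let $\kk=\QQ$. Close up $\Gamma$ into a vinyl graph $\widehat\Gamma$, and mark one of the strands at the cut, with variable $x_\star$. We recall $\syf_0(\widehat\Gamma)$ from \cite[\S2.5 and \S3.2]{RW}.

A coloring $\gamma$ assigns to each edge of label $\ell$ a set of $\ell$ of the variables $x_1,\dots,x_n$. The set on the big edge at a vertex is the disjoint union of the other two, and every variable occurs on each ray. Let $Q(\gamma)$ be the product over the split vertices of the factors $X-Y$, with $X$ on the left small edge and $Y$ on the right one. For $f\in\HH_0(B)$, let
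\[
\ev(f)=\sum_\gamma\frac{f(\gamma)}{Q(\gamma)},\qquad
\varepsilon(f)=\text{constant term of }\ev(x_\star^{n-1}f).
\]
Then $\syf_0(\widehat\Gamma)$ is the quotient of $q^{n-1}\HH_0(B)$ by the radical of the form $(f,f')\mapsto\varepsilon(ff')$. Foams act through the corresponding bimodule maps \cite[\S4]{RW2}. In particular the edges of the cube of resolutions act, up to sign, by the maps of $T_i^{\pm1}$.

\begin{prop}\label{prop:comp}
Let $v$ have coordinate $1-n$ on the marked strand and $1$ on the others. Then $\syf_0(\widehat\Gamma)$ and $S_v(\Gamma)$ are the same quotient of $q^{n-1}\HH_0(B)$.
\end{prop}

\begin{proof}
The vector $v$ is non-resonant. We reduce by setting $x_\star=0$ and $\xi=0$, write $S=S_v(\Gamma)$, and ignore shifts. It suffices to show that $\varepsilon$ factors through $S$ and defines a non-degenerate form on it.

\emph{A formula for $\varepsilon$.} Read $\Gamma$ from its incoming end. The algebra $B$ is obtained from $R$ by one base change along $\Sym_{a+b}\subset\Sym_a\otimes\Sym_b$ for each split vertex. Each of these is a Frobenius extension, whose trace sums over the splittings of the alphabet and divides by $\prod(X-Y)$. So $B$ is a Frobenius algebra over $R$, with trace
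\[
\tr(f)=\sum_\gamma f(\gamma)/Q(\gamma).
\]
Here $\gamma$ runs over the colorings of the open graph $\Gamma$ with incoming colors $x_1,\dots,x_n$.

Let $g=\det(g_{ki})\in B$. If the outgoing colors of $\gamma$ differ from the incoming ones, then $(x_i'-x_i)(\gamma)$ is a non-zero vector in the kernel of $(g_{ki}(\gamma))$, and $g(\gamma)=0$. Otherwise $g(\gamma)$ is the Jacobian $V=\det(\partial e_k/\partial x_i)$, which is the Vandermonde determinant. It follows that $\ev(f)=\sum_{w\in S_n}w(\tr(fg)/V)$. Hence
\begin{equation}\label{eq:eps}
\varepsilon(f)=\varepsilon_A(\tr(fg)),\qquad
\varepsilon_A(P)=\text{constant term of }\sum_{w\in S_n}w\bigl(x_\star^{n-1}P/V\bigr).
\end{equation}
Since $x_\star^n\in(e_1,\dots,e_n)$, the functional $\varepsilon_A$ factors through $A=\overline R/(e_1,\dots,e_{n-1})$. This is the coinvariant algebra in $n-1$ variables, and $\varepsilon_A$ is a non-zero functional on its socle.

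\emph{Duality.} Pair two elements of the reduced Koszul complex by applying $\tr$ to the top exterior coefficient of their product. This pairing is perfect over $\overline R$, and both $\partial$ and $\theta$ are self-adjoint up to sign. The $\partial$-homology $F=\rHH(B)$ is free by Lemma~\ref{lem:free}, so the induced pairing on $F$ is perfect too.

By Proposition~\ref{prop:conc}, $(F,\theta)$ is thus a self-dual free resolution of $S$, and the duality is linear over $F_0$. This gives isomorphisms of $S$-modules
\[
S\cong\Ext^{n-1}_{\overline R}(S,\overline R)\cong S^*.
\]
The second one is graded local duality, which is natural in modules of finite length. Let $\varepsilon_S\in S^*$ be the image of $1$. It defines a non-degenerate form on $S$.

\emph{Comparison.} By \eqref{eq:eta}, $\theta(\eta_k)=(1-k)e_{k-1}$ modulo $x_\star$. Hence the Koszul complex $\overline R\otimes\Lambda(\eta_2,\dots,\eta_n)$ resolves $A$, and its natural map to $F$ lifts the unit map $A\to S$. The top coefficient of $\eta_2\cdots\eta_n$ is $\pm g$. So the induced map
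\[
S\cong\Ext^{n-1}_{\overline R}(S,\overline R)\longrightarrow\Ext^{n-1}_{\overline R}(A,\overline R)\cong A
\]
is $f\mapsto\pm\tr(fg)$. By naturality, this map is also the restriction $S^*\to A^*$. The isomorphism $A\cong A^*$ is homogeneous and $A$-linear, so it sends $1$ to $\kappa\,\varepsilon_A$ for some $\kappa\neq0$. Evaluating at $1\in A$ gives $\varepsilon_S(f)=\pm\kappa\,\varepsilon_A(\tr(fg))$. By \eqref{eq:eps}, this is $\pm\kappa\,\varepsilon(f)$.
\end{proof}

\subsection{Graded dimension}
Expand a vinyl graph $\Gamma$ of level $n$ in the basis of nested circles of the annular skein module. Its \emph{expected graded dimension} $\egd(\Gamma)$ is the coefficient of the single circle, divided by $[n]$. It is proved in \cite[\S3.4]{RW} that $\dim_q\syf_0(\Gamma)=\egd(\Gamma)$ when the base point is on the outermost strand.

\begin{cor}\label{cor:egd}
The equality $\dim_q\syf_0(\Gamma)=\egd(\Gamma)$ holds for every marked vinyl graph.
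\end{cor}

\begin{proof}
Using digons, split the edges which meet the ray through the base point into edges of label $1$. Both sides are multiplied by the same product of quantum factorials \cite[\S3.4]{RW}. By Propositions~\ref{prop:conc} and~\ref{prop:comp}, the graded dimension is now the same for all choices of marked strand on this ray. Choose the outermost one.
\end{proof}

\section{$\gll_0$ link homology}\label{s3}

\subsection{Definition and invariance}
Let $L$ be an oriented link with components $L_1,\dots,L_c$, and let $a\in\kk^c$ have sum zero. Write $L$ as the closure of a braid $\beta$ with $n$ strands and writhe $e$. Choose $v\in\kk^n$ whose coordinates on the strands of $L_\alpha$ add up to $a_\alpha$, for each $\alpha$.

\begin{dfn}
The \emph{weighted homology} $H(L;a)$ is the homology of $\overline C(T_\beta\wt v)$, graded by $t$ and $q$. The filtration is indexed by $j-(n+e-c)/2$. The \emph{$\gll_0$-homology} $H_{\gll_0}(L)$ is $H(L;a)$ over the field $\kk(a_1,\dots,a_{c-1})$, where $a_1,\dots,a_{c-1}$ are indeterminates and $a_c=-a_1-\dots-a_{c-1}$.
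\end{dfn}

We normalize $\Delta$ by $\Delta_{L_+}-\Delta_{L_-}=(q-q^{-1})\Delta_{L_0}$ and by the value $1$ on the unknot.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is a spectral sequence from the reduced triply graded homology of $L$ to $H(L;a)$. Up to isomorphism, its pages depend only on $L$ and on $a$ up to a non-zero factor.
\item If $a$ is non-resonant, $H(L;a)$ is finite dimensional and its graded Euler characteristic is $\Delta_L$.
\item The homology $H_{\gll_0}(L)$ has the properties in (2). Up to isomorphism, it and all pages of its spectral sequence depend only on the oriented link $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Give each crossing its own slot. By Lemma~\ref{lem:slide}, the weight of a component can be gathered at any one of its points, so the choice of $v$ is irrelevant. We apply Markov's theorem, keeping track of the components. Conjugation is a rotation of the word. For a braid relation, move the weights out of the region concerned and use (S1). For a stabilization, move the weights off the curl and use Lemma~\ref{lem:markov}. The shift of $j$ which occurs there is absorbed by $(n+e-c)/2$. Section~\ref{sec:red} transfers these equivalences to the reduced pages. Finally, multiplication by $\lambda^{-j}$ conjugates $d+\theta$ into $d+\lambda\theta$.

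(2) Extending the field does not change dimensions, so assume that $\kk$ is infinite. We may then choose $v$ non-resonant. Indeed, a non-empty proper set of strands which is a union of components has non-zero weight by hypothesis, and the weight of any other such set is a non-constant affine function of the choice of $v$. Filter $\overline C(T_\beta\wt v)$ by $p$. By Proposition~\ref{prop:conc},
\begin{equation}\label{eq:cube}
H(L;a)\cong H\Bigl(\bigoplus_{\Gamma}S_v(\Gamma),\,d\Bigr),
\end{equation}
where $\Gamma$ runs over the resolutions of $\beta$, with the shifts of $T_\beta$. This is finite dimensional.

The Euler characteristic of $\overline C(T_\beta\wt v)$ is defined in each $q$-degree and does not depend on $v$. By (1) with $a=0$, it is a link invariant. It equals $1$ on the unknot. The classes of $T_i$ and $T_i^{-1}$ are $B_i-q^{-1}$ and $B_i-q$, which gives the skein relation.

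(3) The indeterminate weight is non-resonant. Reordering the components amounts to an automorphism of $\kk(a_1,\dots,a_{c-1})$, which preserves all dimensions.
\end{proof}

\subsection{Base points}
Let $\kk=\QQ$. Let $\beta$ be a braid closure with a base point on the component $L_\star$, and let $n_\alpha$ be the number of strands of $L_\alpha$. Put
\[
a(\beta)_\alpha=n_\alpha\quad(\alpha\neq\star),\qquad a(\beta)_\star=-\sum_{\alpha\neq\star}n_\alpha .
\]
In \cite{RW}, the diagram is \emph{rectified} before $\syf_0$ is applied: the marked strand is pulled to the outermost position. This turns out to be unnecessary.

\begin{prop}\label{prop:RW}
With or without rectification, $\HRW(\beta)\cong H(L;a(\beta))$.
\end{prop}

\begin{proof}
Cut along the ray through the base point. By Proposition~\ref{prop:comp}, the complex of \cite{RW} is the complex in \eqref{eq:cube}, for a vector $v$ whose sums over the components are $a(\beta)$. Rectification changes neither $L$ nor $a(\beta)$.
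\end{proof}

\begin{cor}\label{cor:min}
For every marked diagram $\beta$ of $L$, the inequality $\dim\HRW(\beta)\geq\dim H_{\gll_0}(L)$ holds in each bidegree. For any choice of marked component, some diagram gives equality in all bidegrees. If $L$ has at most two components, every diagram does.
\end{cor}

\begin{proof}
Fix one braid for $L$, and let $v$ depend linearly on $a$. In each bidegree, $\overline C(T_\beta\wt v)$ is finite dimensional, and its differential is polynomial in $a$. So the dimension of $H(L;a)$ in that bidegree is at least the generic one, with equality on a non-empty Zariski open set. By \eqref{eq:cube} and Proposition~\ref{prop:conc}, one finite set of bidegrees supports $H(L;a)$ for all non-resonant $a$. Thus equality holds in all bidegrees on a non-empty open set.

Each component can be stabilized separately. The vectors $a(\beta)$ with a given marked component are therefore Zariski dense in the hyperplane $\sum a_\alpha=0$, and one of them lies in that open set. For $c\leq2$ all non-resonant vectors are proportional, and Theorem~\ref{thm:main}\,(1) applies.
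\end{proof}

\section{Colored homology}\label{s4}
Let $\kk=\QQ$, and color each component $L_\alpha$ by an integer $\ell_\alpha\geq1$. The proposal of \cite[\S6.3]{RW} is as follows. Replace the base point by a digon with labels $(\ell_\star-1,1)$, mark its edge of label $1$, and apply $\syf_0$ to the Rickard complex of $\beta$.

We normalize Rickard complexes so that (S5) holds without a shift. We then multiply by $\prod_\alpha q^{-\ell_\alpha(\ell_\alpha-1)w_\alpha}$, where $w_\alpha$ is the self-writhe of $L_\alpha$. Call the resulting homology $H^{\mathrm{col}}(\beta)$.

\begin{thm}\label{thm:color}
The bigraded space $H^{\mathrm{col}}(\beta)$ depends only on the colored link, the marked component and the ratio $(n_1:\dots:n_c)$. In particular it is an invariant of colored knots. For a knot $K$ of color $\ell$, its Euler characteristic is $\Delta_K(q^\ell)$.
\end{thm}

\begin{proof}
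Choose vectors $b_\alpha\in\QQ^{\ell_\alpha}$ whose coordinates have total sum zero. Cable $\beta$, and insert the weighted box $E_{\ell_\alpha}\wt{b_\alpha}$ at one point of each component. Let $\mathcal H(b)$ be the reduced homology of this word, multiplied by the writhe factor above.

\emph{The space $\mathcal H(b)$ is an invariant.} Weighted boxes slide along their components, by Lemma~\ref{lem:slide} and (S4). This gives invariance under their displacement, under conjugation and under braid relations.

Consider a cabled curl of width $\ell$ without boxes or weights. Lemma~\ref{lem:markov} removes its last strand. What is left of the crossing is the braid $(\sigma_2\sigma_1\sigma_2)^{\pm1}$, cabled with widths $\ell-1,1,\ell-1$. Rewrite it as $(\sigma_1\sigma_2\sigma_1)^{\pm1}$. Now only the middle crossing meets the last $\ell-1$ positions, and it forms a curl of width $\ell-1$. By induction, the curl is equivalent to the full twist on $\ell$ strands or to its inverse, with no shift in $t$ or $q$. By (S4), the box absorbs this twist with a shift $q^{\pm\ell(\ell-1)}$, which the writhe factor cancels.

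So $\mathcal H(b)$ depends only on the colored link and on $b$. As in Theorem~\ref{thm:main}, rescaling $b$ does not change it.

\emph{Comparison.} Cut along the ray through the base point, and split all edges meeting it into $N=\sum_\alpha n_\alpha\ell_\alpha$ edges of label $1$. By the digon relation, this multiplies $H^{\mathrm{col}}(\beta)$ by $[\ell_\star]^{-1}\prod_\alpha([\ell_\alpha]!)^{n_\alpha}$. Propositions~\ref{prop:conc} and~\ref{prop:comp} apply to every term of the split Rickard complex. By (S5), its homology is therefore the reduced homology of the cabled braid with one box on each bundle. The weight is $1-N$ on the marked strand and $1$ on all the others.

Slide the $n_\alpha$ boxes of $L_\alpha$ next to each other. Constant weights pass through boxes by Lemma~\ref{lem:slide}\,(1), so all the weights of $L_\alpha$ can be gathered at one cut. The boxes then multiply to $([\ell_\alpha]!)^{n_\alpha-1}E_{\ell_\alpha}$. Canceling common factors from Poincar\'e polynomials, we obtain
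\[
[\ell_\star-1]!\prod_{\alpha\neq\star}[\ell_\alpha]!\;\,H^{\mathrm{col}}(\beta)\cong\mathcal H(b),
\]
with $b_\alpha=(n_\alpha,\dots,n_\alpha)$ for $\alpha\neq\star$ and $b_\star=(n_\star,\dots,n_\star,n_\star-N)$. The vector $b$ is linear in $(n_1,\dots,n_c)$, which proves the first claim.

By Corollary~\ref{cor:egd}, the Euler characteristic is the reduced colored HOMFLY--PT polynomial at $a=1$. For a knot this is $\Delta_K(q^\ell)$, by the result of Morton recorded in \cite[\S6.3]{RW}.
\end{proof}

\section{An example}\label{s5}
Let $\kk=\QQ$, and let $L$ be the closure of the four-strand braid
\[
\beta_0=(\sigma_2\sigma_1\sigma_3\sigma_2)^2\,\sigma_1^{-9}\sigma_3^{-8}.
\]
Strands $1$ and $2$ form a component $L_1$. Strands $3$ and $4$ form components $L_2$ and $L_3$. Superscripts on homology refer to $t$.

\begin{prop}\label{prop:jump}
We have $H^t(L;a)=0$ for $t>2$. The space $H^2(L;a)$ has dimension $2$ if $a_2=a_3$, and dimension $1$ otherwise.
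\end{prop}

\begin{proof}
We use unreduced complexes, omit $q$-shifts, and write $H(W)$ for the homology of $C(W)$. Put $U=T_2T_1T_3T_2$, and choose $v$ with $v_1+v_2=a_1$, $v_3=a_2$ and $v_4=a_3$. By (S4), $UB_1\simeq B_3U$ and $UB_3\simeq B_1U$.

\emph{Step 1: the word $UB_1B_3\wt v$.} Move $B_3$, together with the weights $v_3,v_4$, around the closure and through $U$. By Lemma~\ref{lem:slide}, this gives
\[
UB_1B_3\wt v\sim UB_1\wt{v_3,v_4,0,0}B_1\wt{v_1,v_2,0,0}.
\]
Lemma~\ref{lem:markov} turns $U$ into $T_2T_1T_2\simeq T_1T_2T_1$, and then into $T_1^2$, which $B_1$ absorbs. We are left with the two-strand word $B_1\wt{v_3,v_4}B_1\wt{v_1,v_2}$, with $p$ and $j$ raised by $2$. These moves preserve the variables $x_1,x_2$ at the cut carrying $v_1,v_2$. Call $x_3,x_4$ the variables at the other cut.

The Hochschild homology of this word is $P\otimes\Lambda(de_1,de_2)$, where
\[
P=\QQ[x_1,x_2,x_3,x_4]/(x_1+x_2-x_3-x_4,\ x_1x_2-x_3x_4).
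\]
Indeed, it is the Hochschild homology of $\QQ[e_1,e_2]$ with coefficients in the central bimodule $P$. As in \eqref{eq:eta}, each cut contributes to $\theta(de_k)$ the derivative of $e_k$ along its weight. So $\theta(de_1)=0$ and
\[
\theta(de_2)=v_1x_2+v_2x_1+v_3x_4+v_4x_3=-\textstyle\sum_iv_ix_i.
\]
Thus the first page of $UB_1B_3\wt v$ lies in $p=2$, $j\geq2$, and the cokernel of $\theta$ in degree $j=2$ is $P_v=P/(\sum_iv_ix_i)$.

\emph{Step 2: the word $Y=U^2B_1B_3\wt v$.} For a crossing of two strands of color $2$, (S5) reads
\[
UB_1B_3\simeq\bigl(E_4\longrightarrow B_3E_3B_3\longrightarrow B_1B_3\bigr).
\]
The terms lie in degrees $0,1,2$, and $E_3$ is on the first three strands (see the $2$-colored example in \cite[\S1]{HRW}). Multiply by $U$, and compute the first page of each of the three terms. This does not involve the weights.
\begin{itemize}
\item We have $UE_4\simeq E_4$, whose first page lies in $p=0$, $j\geq0$.
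\item In the closure of $UB_3E_3B_3$, each factor $B_3$ passes through $U$, becomes $B_1$, and is absorbed by $E_3$. This leaves copies of $UE_3$. Lemma~\ref{lem:markov} removes $T_3$, and $E_3$ absorbs the other crossings. The first page lies in $p=1$, $j\geq1$.
\item The term $UB_1B_3$ was treated in Step 1.
\end{itemize}
Within $Y$, the three contributions lie in degrees $p=0,2,4$, so $d$ cannot cancel them against each other. The first page of $Y$ is therefore supported in
\[
\{p=0,\ j\geq0\}\cup\{p=2,\ j\geq1\}\cup\{p=4,\ j\geq2\}.
\]
Its part in degree $p=4$ comes from the subcomplex $UB_1B_3$, compatibly with $\theta$ and with the variables.

It follows that $H^t(Y)=0$ for $t>2$, and that only $(p,j)=(4,2)$ contributes to $t=2$. A differential $d^r$ arriving there starts at $p=3+r$, which forces $r=1$. Hence $H^2(Y)\cong P_v$ as a module over $\QQ[x_1,x_2]$.

\emph{Step 3: the braid $\beta_0$.} Replace $T_1^{-9}T_3^{-8}$ by the product $Z$ of the complexes in (S3), and filter $C(U^2Z\wt v)$ by the degree in $Z$. For $0\leq r\leq7$, the term $Z^{-r}$ is a sum of copies of $B_1B_3$, and by Step 2 it contributes in degrees $t\leq2-r$. For $r\geq8$ it contributes in degrees $t\leq8-r\leq0$, because $U^2$ lies in degrees at most $8$.

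So the homology vanishes for $t>2$. For $t=2$, it is the cokernel of the map $H^2(Y)^{\oplus2}\to H^2(Y)$ given by $x_1-x_2'$ and $x_3-x_3'$. The braid underlying $U^2$ is pure, so by (S1) the variables on the two sides of $B_1B_3$ act in the same way on $H(Y)$. The cokernel is therefore $P_v/(x_1-x_2)$.

In this quotient put $x=x_1=x_2$ and $y=x_3-x$. The relations become $x_4-x=-y$, $y^2=0$ and $(v_3-v_4)y=0$. By \eqref{eq:red},
\[
H^2(L;a)\cong\QQ[y]/\bigl(y^2,\ (a_2-a_3)\,y\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:counter}
For every $c\geq3$ there is a link with $c$ components for which $\HRW$ depends on the marked component. For this link, it also depends on the diagram when the marked component is fixed.
\end{thm}

\begin{proof}
Let $c=3$, and use Propositions~\ref{prop:RW} and~\ref{prop:jump}. Marking $\beta_0$ on $L_1$ gives the weights $(-2,1,1)$, and dimension $2$ in degree $t=2$. Marking it on $L_2$ gives $(2,-3,1)$, and dimension $1$. Marking it on $L_1$ and stabilizing $L_2$ once gives $(-3,2,1)$, and again dimension $1$.

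To add a component, pass from a braid $\beta$ on $n$ strands to $\beta\sigma_n^2$, with a weight $b\neq0$ on the new strand. The first map of $T_n^2$ in (S3) is zero on Hochschild homology, since the last strand is closed up. Hence
\[
C(T_\beta T_n^2\wt v)\simeq q\,C(T_\beta B_n\wt v)\oplus tq^{-1}C(T_\beta T_n\wt v).
\]
A free circle of weight $b\neq0$ gives an acyclic complex. So $T_\beta B_n\wt v$ and $T_\beta T_n\wt v$ have the same homology. It is the weighted homology of the closure of $\beta$, with $b$ added to the component of its last strand. The new component thus multiplies this homology by $q+tq^{-1}$.

Apply this to $\beta_0\sigma_4^2\cdots\sigma_c^2$, whose closure has $c$ components. For non-resonant $a$, the homology in degree $t=c-1$ has dimension $2$ if $a_2=a_3+\dots+a_c$, and dimension $1$ otherwise. Take a diagram with $n_2=n_3+\dots+n_c$. Marking it on $L_1$ gives dimension $2$. Marking it on $L_2$, or marking it on $L_1$ and stabilizing $L_2$, gives dimension $1$.
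\end{proof}

\end{document}
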